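\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{alphthrm}{Theorem}
\renewcommand{\thealphthrm}{\Alph{alphthrm}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem{notn}[thrm]{Notation}

\DeclareMathOperator{\Sym}{S}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\sh}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\numberwithin{equation}{section}

\begin{document}

\title{Seshadri constants for vector bundles: three short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

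\begin{abstract}
Fulger and Murayama showed that a smooth projective variety whose tangent bundle has positive Seshadri constant at a point is a projective space, under any one of three additional hypotheses.
We give a single short proof that needs none of these hypotheses and works in every characteristic. This confirms their conjecture.
We also give shorter proofs, with better bounds, of their other two main theorems, on nef classes on self-products of curves and on jets of direct images of pluricanonical sheaves.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cV$ be a vector bundle on a projective variety $X$ over an algebraically closed field. Write $\rho\colon\PP(\cV)\to X$ for the bundle of one-dimensional quotients and $\xi$ for the class of $\OO_{\PP(\cV)}(1)$.
The \emph{Seshadri constant} of $\cV$ at a closed point $x$ is
\begin{equation}\label{eq:def}
  \sh(\cV;x)\coloneqq\inf_{C}\frac{\xi\cdot C}{\mult_x\rho_*C},
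\end{equation}
where $C$ runs over the irreducible curves in $\PP(\cV)$ whose image in $X$ is a curve through $x$.
It was studied for ample bundles by Hacon \cite{Hac00}, and in general by Fulger and Murayama \cite{FM19}.

In this paper, we reprove and strengthen the main results of \cite{FM19}, which are Theorems A, B, and C there. We keep the same letters. The three proofs are independent of one another, and take only definitions from \cite{FM19}.

\subsection{Characterization of projective space}
Our principal result is a pointwise form of Mori's theorem \cite{Mor79} on varieties with ample tangent bundle.

\begin{alphthrm}[see \S\ref{section:tangent}]\label{thrm:A}
Let $X$ be an $n$-dimensional smooth projective variety over an algebraically closed field of any characteristic. If $\sh(TX;x)>0$ for one closed point $x\in X$, then $X\simeq\PP^n$.
\end{alphthrm}

This statement is \cite[Conjecture 5.9]{FM19}. Three cases of it make up \cite[Theorem A]{FM19}, and each is reduced there to a different classification theorem:
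\begin{enumerate}
\item for Fano varieties, to Mori's theorem in the form \cite[V.3.2]{Kol96};
\item for a general point in characteristic zero, to the theorem of Cho--Miyaoka--Shepherd-Barron \cite{CMSB02} (see also \cite{Keb02});
\item for surfaces, to the classification of minimal surfaces.
\end{enumerate}
Chang \cite{Cha22} later settled the toric case. We do not know of an earlier proof in general.

We use none of these classification theorems. The only deep input is the existence of a rational curve through $x$ (Theorem \ref{thrm:MM}), which \cite{FM19} uses as well.
The plan of the proof is Mori's: the minimal rational curves through $x$ are parametrized by their tangent directions, and their universal family is the blow-up of $\PP^n$ at a point.
The three cases merge into one because we minimize the degree with respect to an arbitrary polarization, and only among curves through $x$. This is a familiar way to obtain a proper family; cf.\ \cite[II.2.14]{Kol96}.
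We also shorten the execution. The parameter space is written down by normalizing a $2$-jet, which replaces its construction from Chow varieties in \cite[II.2]{Kol96}. One lemma on ruled surfaces then gives both its dimension and its properness.

\subsection{Nef classes and jets}
For a smooth projective curve $C$, we write $f_1,f_2,\delta$ for the numerical classes on $C\times C$ of the fibers of the two projections and of the diagonal.

\begin{alphthrm}[see \S\ref{section:curves}]\label{thrm:B}
Let $C$ be a smooth complex projective curve of genus $g\ge3$ with no nontrivial automorphism. Then
\[
  df_1+\Bigl(1+\frac{g}{d-g}\Bigr)f_2-\delta
\]
is nef for every real number $d\ge 3g/2$.
\end{alphthrm}

A general curve of genus $g\geq3$ has no nontrivial automorphism \cite{Bai61}, so this contains \cite[Theorem B]{FM19}, where $C$ is general and $d\ge\lfloor3g/2\rfloor+3$ is an integer. That bound was lowered to $\lfloor3g/2\rfloor+1$ in \cite[Theorem 3.4(i)]{FM21}. Both proofs rest on the semistability of kernel bundles and on the Clifford index of a general curve.
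We observe that the elementary Hodge index argument of Vojta \cite{Voj89} and Rabindranath \cite[Proposition 3.2]{Rab19} already suffices, once graphs of automorphisms are excluded.

\begin{alphthrm}[see \S\ref{section:direct}]\label{thrm:C}
Let $(Y,\Delta)$ be a complex projective log canonical $\mathbb R$-pair, and let $f\colon Y\to X$ be a surjective morphism onto a projective variety of dimension $n\geq1$. Let $P\sim_{\mathbb R}k(K_Y+\Delta)$ be Cartier, with $k\ge1$ an integer.
Then the smooth locus of $X$ has a dense open subset $X_0$ with the following property. If $\cV$ is a nef vector bundle of rank $r\geq1$, if $x\in X_0\setminus\mathbb B_+(\cV)$, and if $m,s\ge0$ are integers such that
\begin{equation}\label{eq:C}
  \sh(\cV;x)>\max\biggl\{\frac{n+s}{m+r},\ \frac{kn+s}{m+k(r-1)+1}\biggr\},
\end{equation}
then $\cF_m\coloneqq f_*\OO_Y(P)\otimes\Sym^m\cV\otimes(\det\cV)^{\otimes k}$ separates $s$-jets at $x$.
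\end{alphthrm}

Since $m+k(r-1)+1\le k(m+r)$, both fractions are at most $\frac{k(n+s)}{m+k(r-1)+1}$, which is the bound in \cite[Theorem C]{FM19}.
As in \cite{DM19,FM19}, we use the minimal twist argument of Popa and Schnell \cite{PS14} and their treatment of the relative base locus.
The simplification is to apply a vanishing theorem on $X$ itself, instead of lifting sections from a thickened fiber by an injectivity theorem. One general divisor then does the work of two, one of the three log resolutions disappears, and Nakamaye's description of augmented base loci is not needed.

\section{Background and notation}
Varieties are irreducible, and points are closed. Besides textbook facts about surfaces, cohomology, and resolutions, we use the following results.

\subsection{Rational curves}
Let $X$ be a smooth projective variety over an algebraically closed field.

\begin{thrm}[{\cite{MM86}; see \cite[II.5.14]{Kol96}}]\label{thrm:MM}
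If $C\subseteq X$ is an irreducible curve with $K_X\cdot C<0$, then every point of $C$ lies on a rational curve in $X$.
\end{thrm}

The morphisms $f\colon\PP^1\to X$ with $f(0)=x$ form a scheme $\Hom(\PP^1,X;0\mapsto x)$, whose connected components are quasi-projective. Its tangent space at $f$ is $H^0(f^*TX(-1))$, viewed as the space of sections of $f^*TX$ vanishing at $0$. It is smooth at $f$ if $H^1(f^*TX(-1))=0$. See \cite[II.1.7]{Kol96}.

We also use that, in every characteristic, a connected finite \'etale cover of a projective space is an isomorphism \cite[XI.1.1]{SGA1}.

\subsection{Jets and base loci}
A coherent sheaf $\cF$ on a projective variety $X$ \emph{separates $s$-jets at $x$} if $H^0(X,\cF)\to\cF/\fm_x^{s+1}\cF$ is onto. For $s=0$ we say that $\cF$ is \emph{generated at $x$}.

Fix an ample divisor $A$. The condition $x\notin\mathbb B_+(\cV)$ means that $\Sym^p\bigl(\Sym^i\cV\otimes\OO_X(-A)\bigr)$ is generated at $x$ for some $i,p\ge1$. In that case $\Sym^{ipq}\cV\otimes\OO_X(-pqA)$ is generated at $x$ for all $q\geq1$. If $\cG$ is coherent, then $\cG(pqA)$ is globally generated for large $q$. Hence
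\begin{equation}\label{eq:bplus}
  x\notin\mathbb B_+(\cV)\quad\Longrightarrow\quad\cG\otimes\Sym^j\cV\text{ is generated at $x$ for some }j\ge1.
\end{equation}

\subsection{Vanishing}
An \emph{snc boundary} is an $\mathbb R$-divisor with simple normal crossings support and coefficients in $[0,1]$. The next statement is the Ambro--Fujino form of Koll\'ar's vanishing theorem.

\begin{thrm}[{\cite[Theorem 6.3(ii)]{Fuj11}}]\label{thrm:AF}
Let $h\colon W\to X$ be a morphism of complex projective varieties with $W$ smooth. Let $N\sim_{\mathbb R}K_W+\Theta+h^*A$ be a Cartier divisor, where $\Theta$ is an snc boundary and $A$ is an ample $\mathbb Q$-divisor. Then $H^i(X,h_*\OO_W(N))=0$ for $i>0$.
\end{thrm}

\section{Products of curves}\label{section:curves}
Theorem \ref{thrm:B} follows from a slightly sharper statement.

\begin{prop}\label{prop:curves}
For $C$ as in Theorem \ref{thrm:B} and every real $c>0$, the following class is nef:
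\[
  N_c\coloneqq\Bigl(1+\frac gc+\frac{c(g-1)}2\Bigr)f_1+(1+c)f_2-\delta.
\]
\end{prop}

\begin{proof}
The class $N_c$ is positive on $f_1$, $f_2$, and $\delta$. Let $D$ be an irreducible curve other than a fiber or the diagonal. Its degrees over the two factors are $\alpha\coloneqq D\cdot f_1\geq1$ and $\beta\coloneqq D\cdot f_2\geq1$.
If $\alpha=1$, then $D$ is the graph of a nonconstant map $C\to C$. This map is an automorphism because $g\ge2$, so $D$ is the diagonal. Therefore $\alpha\ge2$.

Adjunction, and Riemann--Hurwitz for the normalization of $D$ over the second factor, give
\[
  D^2+(2g-2)(\alpha+\beta)=2p_a(D)-2\ge(2g-2)\beta,
\]
so $-D^2\le(2g-2)\alpha$.
The classes $D_0\coloneqq D-\beta f_1-\alpha f_2$ and $\delta_0\coloneqq\delta-f_1-f_2$ are orthogonal to the ample class $f_1+f_2$, and satisfy
\[
  -\delta_0^2=2g,\qquad -D_0^2=2\alpha\beta-D^2\le2\alpha(\beta+g-1).
\]
By the Hodge index theorem, the Cauchy--Schwarz inequality applies to them. Thus
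\[
  D\cdot\delta-\alpha-\beta=D_0\cdot\delta_0\le2\sqrt{g\alpha(\beta+g-1)}\le\frac{g\alpha}c+c(\beta+g-1).
\]
It follows that $N_c\cdot D\ge c(g-1)\bigl(\frac\alpha2-1\bigr)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:B}]
Take $c=g/(d-g)$. Then $c\le2$, so the coefficient of $f_1$ in $N_c$ is at most $1+(d-g)+(g-1)=d$. Add a nonnegative multiple of the nef class $f_1$.
\end{proof}

\section{Tangent bundles}\label{section:tangent}
In this section $X$ and $x$ are as in Theorem \ref{thrm:A}, and $n\ge1$.

\subsection{Rational curves through the point}
The hypothesis on the Seshadri constant is used only in the next lemma.

\begin{lem}\label{lem:positive}
Let $\nu\colon C'\to X$ be the normalization of an irreducible curve $C$ through $x$. Then $K_X\cdot C<0$, and every invertible quotient of $\nu^*TX$ has positive degree.
\end{lem}

\begin{proof}
Put $\sh\coloneqq\sh(TX;x)$, and let $F$ be a fiber of $\PP(\nu^*TX)\to C'$. An irreducible curve $\Gamma\subseteq\PP(\nu^*TX)$ that dominates $C'$ pushes forward to the cycle $(F\cdot\Gamma)\,C$ on $X$. So \eqref{eq:def} gives $\xi\cdot\Gamma\ge\sh\,(F\cdot\Gamma)$. The same inequality is clear for curves in fibers, hence $\xi-\sh F$ is nef. By Kleiman's theorem,
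\[
  0\le(\xi-\sh F)^n=-K_X\cdot C-n\sh.
\]
An invertible quotient of $\nu^*TX$ defines a section $\Gamma$, and its degree is $\xi\cdot\Gamma\ge\sh$.
\end{proof}

By Theorem \ref{thrm:MM}, there is a rational curve through $x$. This proves Theorem \ref{thrm:A} when $n=1$, so we assume $n\ge2$ from now on.

\begin{notn}
Fix an ample divisor $H$, and let $d$ be the least $H$-degree of a rational curve through $x$. Let $V$ be a connected component of $\Hom(\PP^1,X;0\mapsto x)$ consisting of maps of $H$-degree $d$. The connected group
\[
  G\coloneqq\operatorname{Aut}(\PP^1,0)=\Bigl\{t\mapsto\frac{at}{1+bt}\Bigm\vert a\ne0\Bigr\}
\]
acts on $V$ by composition.
\end{notn}

By the minimality of $d$, every $f\in V$ is birational onto its image. Lemma \ref{lem:positive} gives
\[
  f^*TX\simeq\OO(a_1)\oplus\dots\oplus\OO(a_n),\qquad a_1\ge\dots\ge a_n\ge1.
\]
So $f^*TX(-1)$ is globally generated and has no $H^1$. Hence $V$ is a smooth variety of dimension $\sum a_i$, and the morphisms
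\begin{equation}\label{eq:smooth}
  V\to X,\quad f\mapsto f(t)\quad(t\in\PP^1\setminus\{0\}),\qquad\text{and}\qquad V\to T_xX,\quad f\mapsto f'(0)
\end{equation}
are smooth. Indeed, their differentials evaluate sections of $f^*TX(-1)$ at $t$ and at $0$, respectively.

The next lemma is the form of bend and break that we need.

\begin{lem}\label{lem:nobreak}
Let $B^\circ$ be a dense open subset of a smooth projective curve $B$, and let $B^\circ\to V$ be a morphism. Then $B^\circ\times\PP^1$ extends to a $\PP^1$-bundle $S\to B$ on which the evaluation map extends to a morphism $e\colon S\to X$.
\end{lem}

\begin{proof}
Blow up points of $B\times\PP^1$ over $B\setminus B^\circ$ until the evaluation map $e$ is a morphism. Then, as long as possible, blow down $(-1)$-curves that lie in fibers and are contracted by $e$. Call the resulting surface $S$.

Let $F=\sum m_iF_i$ be a fiber. Its components are rational, and $e^*H\cdot F=d$. The set $e(F)$ is connected and is not a point. It contains $x$, because $F$ meets the closure of $B^\circ\times\{0\}$. So some component $F_0$ maps onto a rational curve through $x$. By the minimality of $d$, we have $m_0=1$, and $e$ contracts all the other components.

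Suppose that $F$ is reducible. Then $F_i^2<0$ for all $i$, so adjunction gives $K_S\cdot F_i\ge-1$, with equality only for $(-1)$-curves. By the choice of $S$, we get $K_S\cdot F_i\ge0$ for $i\ne0$. Then $-2=K_S\cdot F\ge-1$, which is absurd.
Thus every fiber is integral of arithmetic genus $0$, and $S$ is a $\PP^1$-bundle.
\end{proof}

\subsection{Characterization of projective space}
\begin{proof}[Proof of Theorem \ref{thrm:A}]
We show that the curves in $V$ behave like the lines through a point of $\PP^n$.

\begin{step}
We have $\dim V=n+1$, and $f'(0)\ne0$ for every $f\in V$.
\end{step}
Since $f$ is birational onto its image, $df\colon\OO(2)\to f^*TX$ is nonzero. So $a_1\ge2$ and $\dim V\ge n+1$.

Suppose that $\dim V\ge n+2$. By \eqref{eq:smooth}, there is $y\ne x$ such that $V_y\coloneqq\{f\in V\mid f(\infty)=y\}$ has dimension at least $2$. The members of $V_y$ with the same image as a given $f\in V_y$ are of the form $f\circ\gamma$, where $\gamma\in\operatorname{Aut}\PP^1$ sends $0$ and $\infty$ into the finite set $f^{-1}\{x,y\}$. They form a set of dimension at most $1$. Hence there is a smooth curve $B^\circ\to V_y$ along which the image varies.

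Let $e\colon S\to X$ be given by Lemma \ref{lem:nobreak}. Its image is a surface, so $(e^*H)^2>0$. The closures $S_0$ of $B^\circ\times\{0\}$ and $S_\infty$ of $B^\circ\times\{\infty\}$ are contracted to the distinct points $x$ and $y$. Therefore $e^*H,S_0,S_\infty$ are pairwise orthogonal, and $S_0^2,S_\infty^2<0$ by the Hodge index theorem. These three classes are then independent, whereas $S$ has Picard number $2$.

So $\dim V=n+1$ and $(a_1,\dots,a_n)=(2,1,\dots,1)$. The nonzero map $df$ must then be an isomorphism onto the summand $\OO(2)$, so it vanishes nowhere.

\begin{step}
There is a Zariski locally trivial principal $G$-bundle $V\to M$, and $f\mapsto[f'(0)]$ induces an \'etale morphism $\tau$ from $M$ to the space $\PP^{n-1}$ of lines in $T_xX$.
\end{step}
Choose local coordinates $z_1,\dots,z_n$ centered at $x$. By Step 1, the $G$-stable open sets
\[
  V_i\coloneqq\{f\in V\mid(z_i\circ f)'(0)\ne0\}
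\]
cover $V$. Since $at/(1+bt)\equiv at-abt^2\pmod{t^3}$, there is a unique morphism $\gamma_i\colon V_i\to G$ such that
\[
  z_i\circ f\equiv\gamma_i(f)\pmod{t^3}.
\]
It satisfies $\gamma_i(f\circ\gamma)=\gamma_i(f)\circ\gamma$ for $\gamma\in G$. So composition gives an isomorphism $M_i\times G\simeq V_i$, where $M_i\coloneqq\gamma_i^{-1}(\mathrm{id})$.
Glue $M_i\cap V_j$ to $M_j\cap V_i$ by $f\mapsto f\circ\gamma_j(f)^{-1}$. This produces $M$, the bundle $V\to M$, and $\tau$.

The preimage under $\tau$ of the $i$th standard chart is the quasi-projective scheme $M_i$, so $M$ is separated. Thus $M$ is a smooth variety of dimension $n-1$. The differential of $\tau$ is surjective by \eqref{eq:smooth}, so $\tau$ is \'etale.

\begin{step}
The morphism $\tau$ is an isomorphism.
\end{step}
As $\PP^{n-1}$ is simply connected, it is enough to show that $M$ is proper. So let $B^\circ\to M$ be a morphism from a dense open subset of a smooth projective curve $B$. We must extend it to each point $b\in B$.

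After shrinking $B^\circ$, lift the morphism to $V$ and apply Lemma \ref{lem:nobreak}. Trivialize $S$ over a neighborhood $B'$ of $b$ in such a way that the closure of $B^\circ\times\{0\}$ becomes $B'\times\{0\}$. Then $e$ defines a morphism $B'\to\Hom(\PP^1,X;0\mapsto x)$. On $B'\cap B^\circ$ it agrees with our lift up to the action of $G$. Hence it lands in $V$, and $B'\to V\to M$ is the required extension.

\begin{step}
We have $X\simeq\PP^n$.
\end{step}
Let $q\colon U\coloneqq(V\times\PP^1)/G\to M=\PP^{n-1}$ be the associated $\PP^1$-bundle, glued from the $M_i\times\PP^1$. It has a section $\Sigma=\{t=0\}$ and an evaluation map $e\colon U\to X$ that contracts $\Sigma$ to $x$. By \eqref{eq:smooth} and $\dim U=n$, the map $e$ is \'etale outside $\Sigma$.

By the definition of $\tau$, the differential of $e$ identifies the normal bundle of $\Sigma$ with the tautological subbundle $\OO(-1)\subset T_xX\otimes\OO$. The sequence
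\[
  0\longrightarrow\OO\longrightarrow q_*\OO_U(\Sigma)\longrightarrow\OO(-1)\longrightarrow0
\]
splits, because $H^1(\PP^{n-1},\OO(1))=0$. So $U=\PP(\OO\oplus\OO(-1))$, and $\Sigma$ corresponds to the quotient $\OO(-1)$. In other words, $U$ is the blow-up of $\PP^n$ at a point, with exceptional divisor $\Sigma$.

Hence $e$ descends to a morphism $\varphi\colon\PP^n\to X$ that is \'etale outside one point. The zero locus of $\det d\varphi$ is empty or a divisor, and $n\ge2$. So $\varphi$ is \'etale everywhere, and therefore finite. Finally, Hirzebruch--Riemann--Roch and $T\PP^n=\varphi^*TX$ give the usual formula for an \'etale cover:
\[
  1=\chi(\OO_{\PP^n})=\deg\varphi\cdot\chi(\OO_X).
\]
Thus $\deg\varphi=1$, and $\varphi$ is an isomorphism.
\end{proof}

\section{Direct images of pluricanonical sheaves}\label{section:direct}
We work over $\mathbb C$. We first record that Theorem \ref{thrm:AF} can be localized on the base.

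\begin{lem}\label{lem:vanishing}
In the setting of Theorem \ref{thrm:AF}, assume only that $\Theta$ is effective, and that it is an snc boundary over an open set $X^\circ\subseteq X$. Then $h_*\OO_W(N)$ has a coherent subsheaf $\cG$ that agrees with it on $X^\circ$ and has $H^1(X,\cG)=0$.
\end{lem}

\begin{proof}
Take a log resolution $\mu\colon W'\to W$ of $\Theta$ that is an isomorphism over $X^\circ$, and write $\mu^*(K_W+\Theta)=K_{W'}+\Theta'$. Let $J$ be the round-down of the part of $\Theta'$ that lies over $X\setminus X^\circ$. Then $\Theta'-J$ is an snc boundary, so Theorem \ref{thrm:AF} applies to $\cG\coloneqq(h\circ\mu)_*\OO_{W'}(\mu^*N-J)$. Since $\Theta$ is effective, the negative part of $J$ is exceptional. Hence $\cG\subseteq h_*\OO_W(N)$, with equality on $X^\circ$.
\end{proof}

From now on we use the notation of Theorem \ref{thrm:C}, and we omit pullbacks of divisors from the notation.

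\begin{lem}\label{lem:free}
Let $x\notin\mathbb B_+(\cV)$ be a smooth point, let $\pi\colon X'\to X$ be its blow-up with exceptional divisor $E$, and put $Z\coloneqq\PP(\pi^*\cV)$. Let $a>0$ be rational with $a\,\sh(\cV;x)>n+s$. Then there is an ample $\mathbb Q$-divisor $A$ on $X$ such that some positive multiple of $a\xi-(n+s)E-A$ has no base points on $Z$ over $x$.
\end{lem}

\begin{proof}
The class $\xi-tE$ is nef on $Z$ for $0\le t\le\sh(\cV;x)$. On curves that meet $E$ properly, this is \eqref{eq:def}. On all other curves, both $\xi$ and $-E$ have nonnegative degree.

Choose $H$ ample on $X$ such that $\xi+H-E$ is ample on $Z$. By \eqref{eq:bplus}, there is $j$ such that $j\xi-2H$ has no base points over $x$. For small rational $\eta>0$, write
\[
  a\xi-(n+s)E-\eta H=\eta(j\xi-2H)+\eta(\xi+H-E)+\bigl[(a-\eta(j+1))\xi-(n+s-\eta)E\bigr].
\]
The term in brackets is nef, so the sum of the last two terms is ample. Take $A=\eta H$.
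\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:C}]
\setcounter{step}{0}
We may assume that $f_*\OO_Y(P)\ne0$. Put $c\coloneqq(k-1)/k$.

\begin{step}
Choice of $X_0$.
\end{step}
Write the image of $f^*f_*\OO_Y(P)\to\OO_Y(P)$ as $\mathfrak b\cdot\OO_Y(P)$, and take a log resolution $\mu\colon Y_1\to Y$ of $(Y,\Delta)$ and $\mathfrak b$. By log canonicity, $K_{Y_1}+\Delta_1=\mu^*(K_Y+\Delta)+R$, where $\Delta_1$ is an snc boundary and $R$ is effective, integral, and exceptional. Replacing $(Y,\Delta,P)$ by $(Y_1,\Delta_1,\mu^*P+kR)$ does not change $f_*\OO_Y(P)$.
So we may assume that $Y$ is smooth, that $\Delta$ is an snc boundary, and that the image above is $\OO_Y(P-G)$, where $G\ge0$ and $\Delta+G$ has simple normal crossings support.

Let $T$ be the least effective integral divisor such that $\Gamma\coloneqq\Delta+cG-T$ has coefficients at most $1$. Then $\Gamma$ is an snc boundary. Moreover $T\le G$, so $f_*\OO_Y(P-T)=f_*\OO_Y(P)$.
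Let $X_0$ be a smooth dense open subset of $X$ over which $Y$ and all strata of $\Supp\Gamma$ are smooth, and on which all $R^if_*\OO_Y(P-T)$ are locally free. Over $X_0$, the formation of $f_*\OO_Y(P-T)$ commutes with base change. Applying this to $\operatorname{Spec}(\OO_X/\fm_x^{s+1})$ for $x\in X_0$ gives
\begin{equation}\label{eq:basechange}
  f_*\bigl(\fm_x^{s+1}\cdot\OO_Y(P-T)\bigr)=\fm_x^{s+1}\cdot f_*\OO_Y(P).
\end{equation}
Now fix $x\in X_0\setminus\mathbb B_+(\cV)$ with $\sh\coloneqq\sh(\cV;x)>0$.

\begin{step}
Let $l,m,s\geq0$ be any integers. If $\cF_l$ is generated at $x$ and $a\coloneqq m+r-cl>(n+s)/\sh$, then $\cF_m$ separates $s$-jets at $x$.
\end{step}
Take $Z$, $E$, and $A$ from Lemma \ref{lem:free}, and consider $h\colon W\coloneqq Y\times_XZ\to X$. This is a projective bundle over the blow-up of $Y$ along the smooth fiber $f^{-1}(x)$. By the choice of $X_0$, the variety $W$ is smooth, and $\Gamma$ pulls back to an snc boundary. We have
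\[
  K_W\sim K_Y+(n-1)E+\det\cV-r\xi.
\]
Consider the following Cartier divisors on $W$:
\[
  L\coloneqq P-G+k\det\cV+l\xi,\qquad N\coloneqq P-T+k\det\cV+m\xi-(s+1)E.
\]
The sheaf $\OO_W(L)$ is a quotient of $h^*\cF_l$, so it has no base points over $x$. By \eqref{eq:basechange}, we have $h_*\OO_W(N)=\fm_x^{s+1}\cF_m$. From $P\sim_{\mathbb R}K_Y+\Delta+cP$ we obtain
\[
  N\sim_{\mathbb R}K_W+\Gamma+Q+A,\qquad\text{where}\quad Q\coloneqq cL+\bigl(a\xi-(n+s)E-A\bigr).
\]
By Lemma \ref{lem:free}, some system $|qQ|$ with $q\geq1$ has no base points over $x$, and hence none over a neighborhood $X^\circ$ of $x$. If $D$ is a general member, then $\Theta\coloneqq\Gamma+\frac1qD$ is an snc boundary over $X^\circ$ by Bertini's theorem.

Lemma \ref{lem:vanishing} now gives $\cG\subseteq\fm_x^{s+1}\cF_m$, with equality on $X^\circ$, such that $H^1(X,\cG)=0$. Let $\cG'\subseteq\cF_m$ be the subsheaf that equals $\cF_m$ on $X^\circ$ and $\cG$ on $X\setminus\{x\}$. Then $\cG'/\cG=\cF_m/\fm_x^{s+1}\cF_m$, so every $s$-jet at $x$ lifts to a global section of $\cG'\subseteq\cF_m$.

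\begin{step}
Bounding the least twist.
\end{step}
By \eqref{eq:bplus}, there is a least $l\ge0$ such that $\cF_l$ is generated at $x$. Let $m,s$ satisfy \eqref{eq:C}. If $l=0$, then Step 2 applies by the first bound in \eqref{eq:C}.

If $l>0$, then $\cF_{l-1}$ is not generated at $x$. So the inequality in Step 2 fails for the triple $(l,l-1,0)$. This says that $l-1+r-cl\le n/\sh$, or $l/k\le n/\sh-r+1$. Using the second bound in \eqref{eq:C}, we get
\[
  m+r-cl\ \ge\ m+k(r-1)+1-\frac{(k-1)n}{\sh}\ >\ \frac{n+s}{\sh},
\]
and Step 2 applies again.
\end{proof}

\begin{ex}
Let $f$ be the identity of $\PP^n$, with $\Delta=0$ and $\cV=\OO(1)$. Then $\cF_m=\OO(m-kn)$, and \eqref{eq:C} reads $m\ge kn+s$. So the bound in Theorem \ref{thrm:C} is attained for all $n$, $k$, and $s$.
\end{ex}

\end{document}
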